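\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Het}[1]{H^{#1}_{\textnormal{\'et}}}
\newcommand{\Hcris}[1]{H^{#1}_{\textnormal{cris}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Non-smooth Artin--Mazur formal groups from finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
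\maketitle

\begin{abstract}
Grammatica constructed, in characteristic $2$ and for each $d\ge2$, a smooth proper variety whose Artin--Mazur formal groups are formally smooth in degrees less than $d$, and representable but not formally smooth in degree $d$. We give a short proof of this theorem which works in every characteristic $p>0$. The variety is a free quotient of a complete intersection by a group of affine transformations of $\F_{p^d}$. Its Artin--Mazur functors are computed by group cohomology: they vanish in degrees $0<i<d$, and in degree $d$ one finds $\mu_p$. For $p=d=2$ we also give an explicit example, a quotient of the cube of an elliptic curve. Finally, we give direct proofs of the known smoothness criteria in terms of crystalline, \'etale and Witt vector cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. If $X$ is a smooth proper $k$-variety, the infinitesimal deformations of the trivial class in $\Het{i}(X,\Gm)$ are recorded by the functor
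\[
\Phi^i(X)(R)=\ker\left(\Het{i}(X_R,\Gm)\to\Het{i}(X_{R_{\mathrm{red}}},\Gm)\right)
\]
on Artinian $k$-algebras, introduced by Artin and Mazur \cite{AM}. In degrees $1$ and $2$ these are the formal Picard group and the formal Brauer group. It has been known since Igusa \cite{Igusa} that $\Phi^1(X)$ need not be formally smooth. Grammatica \cite[Theorem 1.1]{Gr} proved that, for $p=2$, smoothness can fail for the first time in any prescribed degree $d\ge2$, and gave an explicit example for $d=2$. The purpose of this note is to give a simple proof of that theorem, in the following stronger form.

\begin{Thm}[Theorem \ref{T:mup}, Proposition \ref{P:explicit}]\label{T:main}
Let $p$ be any prime and let $d\ge1$. There is a smooth projective $k$-variety $Z$ of dimension $d+1$ with $\Phi^i(Z)=0$ for $0<i<d$ and $\Phi^d(Z)\simeq\mu_p$. In particular,
\begin{enumerate}
\item[(1)] $\Phi^i(Z)$ is representable for $i\le d$,
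\item[(2)] $\Phi^i(Z)$ is formally smooth for $i<d$,
\item[(3)] $\Phi^d(Z)$ is not formally smooth.
\end{enumerate}
For $p=d=2$, conditions (1)--(3) also hold for the quotient of $E^3$ by the involution $(u,v,w)\mapsto(u+a,w,v)$, where $E$ is the elliptic curve $y^2+xy=x^3+1$ and $a=(0,1)$.
\end{Thm}

The variety is $Z=Y/G$, where $Y$ is any smooth complete intersection of dimension $d+1$ with a free action of the group
\begin{equation}\label{E:group}
G=\F_q\rtimes T,\qquad q=p^d,\qquad T=\{t\in\F_q^\times : t^{1+p+\dots+p^{d-1}}=1\}.
\end{equation}
For $p=d=2$ this is the alternating group $A_4$, and the $\mu_2$ of the theorem is dual to its Schur multiplier.

No smoothness criterion is needed to compute the formal groups of $Y/G$. Still, the elementary description of $\Phi^i(X)$ that we use also gives quick proofs of the three criteria of \cite[Theorems 1.2--1.4]{Gr}, and we include them. In all three, $X$ is a smooth proper $k$-variety, and $\Phi^i(X)$ is not assumed to be representable.

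\begin{Thm}\label{T:cris}
If $\Hcris{i+1}(X/W(k))$ has no torsion, then $\Phi^i(X)$ is formally smooth.
\end{Thm}

\begin{Thm}\label{T:etale}
If $\Phi^i(X)$ is formally smooth, then $\Het{i+1}(X,\Z_p)$ has no torsion.
\end{Thm}

\begin{Thm}\label{T:witt}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\Phi^i(X)$ is formally smooth.
\item[(2)] $H^i(X,W\cO_X)\to H^i(X,\cO_X)$ is surjective.
\item[(3)] $V$ is injective on $H^{i+1}(X,W\cO_X)$.
\end{enumerate}
\end{Thm}

\medskip
\noindent\textbf{Strategy of proof and outline.} The functor $\Phi^i(X)$ is the cohomology of a sheaf of principal units, which is an iterated extension of copies of $\cO_X$ (Section \ref{S:units}). A complete intersection $Y$ therefore has no Artin--Mazur groups strictly between degree $0$ and its dimension, and the Hochschild--Serre spectral sequence gives
\[
\Phi^i(Y/G)(R)=H^i(G,1+\m_R)\qquad(i<\dim Y),
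\]
see Section \ref{S:quotients}. It remains to find a finite group whose first positive-degree homology group with $p$-torsion is in degree $d$. In Section \ref{S:examples} we check this for \eqref{E:group}. The reason is that a positive multiple of the number written $11\dots1$ in base $p$, with $d$ digits, has digit sum at least $d$. These three subsections are the whole proof of the existence statement.

Section \ref{S:etale} proves Theorem \ref{T:etale} and uses it to treat the explicit threefold. Theorems \ref{T:witt} and \ref{T:cris} are proved in Section \ref{S:witt} and play no role in Theorem \ref{T:main}.

\medskip
\noindent\textbf{Relation to existing results.} The examples of \cite{Gr} are Igusa-type quotients $(E\times Y)/(\Z/2)$. For general $d$, the factor $Y$ is a Calabi--Yau hypersurface with an involution and invertible Hasse--Witt matrix, found by adapting a genericity argument of Koblitz. The quotient is analysed through its coherent, crystalline and $2$-adic cohomology, and one concludes with Theorems \ref{T:cris} and \ref{T:etale}. These are proved there using the representability of flat cohomology, the Nygaard filtration and quasisyntomic descent. Our computation for $Y/G$ replaces both the construction and the appeal to the criteria. Our explicit threefold does follow the pattern of \cite{Igusa} and \cite{Gr}, with $E\times E$ in place of the Kummer surface used in \cite{Gr}.

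The two ingredients of our construction are classical. Free quotients of complete intersections go back to Godeaux and Serre, and the case $d=1$ of Theorem \ref{T:main} is Serre's example \cite[\S20]{Serre}. Raynaud \cite{Raynaud} used such quotients extensively to study Picard schemes. The weight count in Lemma \ref{L:group} is the one Quillen \cite[\S11]{Quillen} introduced for the action of $\F_q^\times$ on the cohomology of $\F_q$, and for $p=2$ the lemma is exactly that case; see also \cite{Sprehn}. What we add is the choice of the subgroup $T$ and the application to $\Phi^d$.

The statements of the three criteria are not new. Theorem \ref{T:witt} is due to Mumford \cite[Lecture 27]{Mumford} for $i=1$, and our proof is his method of curves applied in degree $i$. In general it follows from Ekedahl's work \cite[III, Proposition 8.1]{Ekedahl}; see also \cite{BO,BO2}. As explained in \cite{Gr}, Theorem \ref{T:etale} follows from it by Artin--Schreier theory, and Theorem \ref{T:cris} by the Illusie--Raynaud structure theory of Hodge--Witt cohomology. Yang \cite[Section 4]{Yang} gives a proof and a refinement of Theorem \ref{T:cris} along the latter lines. Our proof of it uses only the basic properties of the de Rham--Witt complex.

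\medskip
\noindent\textbf{Notation.} Varieties are connected. Artinian $k$-algebras are taken to be finite-dimensional over $k$. All our functors commute with finite products of such algebras, so we only consider local ones $R$, with maximal ideal $\m_R$ and residue field $k$. \emph{Representable} means pro-representable. A functor is \emph{formally smooth} if it takes surjections of algebras to surjections. We write $H^i(X,W\cO_X)=\varprojlim_n H^i(X,W_n\cO_X)$.

\section{Preliminaries on formal groups}

In this section $X$ is a smooth proper $k$-variety. Only Lemma \ref{L:units} is needed for the varieties $Y/G$.

\subsection{The Artin--Mazur functors and principal units}\label{S:units}

Let $U_R=1+\cO_X\otimes_k\m_R$, a sheaf of multiplicative groups on the small \'etale site of $X$. If $I\subseteq\m_R$ is an ideal with $\m_RI=0$, the map $f\mapsto1+f$ gives an exact sequence
\begin{equation}\label{E:small}
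0\to\cO_X\otimes_kI\to U_R\to U_{R/I}\to0.
\end{equation}
The following facts go back to \cite{AM}.

\begin{Lem}\label{L:units}
There is an isomorphism $\Phi^i(X)(R)\simeq\Het{i}(X,U_R)$, natural in $R$ and $X$. Moreover:
\begin{enumerate}
\item[(1)] $\Phi^0(X)(R)=1+\m_R$, that is, $\Phi^0(X)=\widehat{\mathbb{G}}_m$.
\item[(2)] The tangent space of $\Phi^i(X)$ is $H^i(X,\cO_X)$. If it vanishes, then $\Phi^i(X)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The schemes $X_R$ and $X$ have the same \'etale site, and the inclusion $k\subseteq R$ splits $\cO_{X_R}^\times$ as $\cO_X^\times\times U_R$. This gives the isomorphism. Part (1) holds because $H^0(X,\cO_X)=k$. For (2), note that $U_{k[t]/t^2}\simeq\cO_X$, and use \eqref{E:small} and induction on the length of $R$.
\end{proof}

\subsection{Representability and smoothness}

Let $\Phi$ be a functor with $\Phi(k)$ a point. For maps $R'\to R\leftarrow R''$ with $R''\to R$ surjective, consider
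\begin{equation}\label{E:schl}
\Phi(R'\times_RR'')\to\Phi(R')\times_{\Phi(R)}\Phi(R'').
\end{equation}
Suppose that \eqref{E:schl} is always surjective, that it is bijective when $R=k$, and that the tangent space of $\Phi$ is finite-dimensional. Schlessinger's theorem \cite[Theorem 2.11]{Schl} says that $\Phi$ then has a \emph{hull}: a complete local noetherian $k$-algebra $S$ with a smooth morphism $\Hom(S,-)\to\Phi$ which is bijective on tangent spaces. It also says that such a $\Phi$ is representable exactly when \eqref{E:schl} is always bijective. The ``if'' part of the next statement is Artin and Mazur's representability criterion.

\begin{Prop}\label{P:rep}
Each $\Phi^i(X)$ has a hull. For $i\ge1$, it is representable if and only if $\Phi^{i-1}(X)$ is formally smooth.
\end{Prop}

\begin{proof}
Take cohomology in the exact sequence
\[
0\to U_{R'\times_RR''}\to U_{R'}\times U_{R''}\to U_R\to0.
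\]
We find that for $\Phi=\Phi^i(X)$ the map \eqref{E:schl} is surjective, and that its kernel is the cokernel of
\[
\Phi^{i-1}(X)(R')\times\Phi^{i-1}(X)(R'')\to\Phi^{i-1}(X)(R).
\]
This cokernel is zero if $R=k$, so there is a hull. It is always zero if $\Phi^{i-1}(X)$ is formally smooth. For the converse, take $R'=R''$.
\end{proof}

\begin{Lem}\label{L:curves}
The functor $\Phi^i(X)$ is formally smooth if and only if the map
\[
\Phi^i(X)(k[t]/t^{n+1})\to\Phi^i(X)(k[t]/t^2)
\]
is surjective for every $n\ge1$.
\end{Lem}

\begin{proof}
Assume these maps are surjective, and write the hull as $S=k[[x_1,\dots,x_r]]/J$ with $J\subseteq(x_1,\dots,x_r)^2$. Suppose that $J$ contains some $f\ne0$. Let $f_n$ be its lowest homogeneous part, of degree $n$, and choose $v\in k^r$ with $f_n(v)\ne0$. The tangent vector $v$ lifts to $\Phi^i(X)(k[t]/t^{n+1})$. Since $\Hom(S,-)\to\Phi^i(X)$ is smooth, there is a homomorphism $S\to k[t]/t^{n+1}$ with $x_j\mapsto v_jt$ modulo $t^2$. It sends $f$ to $f_n(v)t^n\ne0$, a contradiction. So $J=0$ and $\Hom(S,-)$ is formally smooth. It surjects onto $\Phi^i(X)$ on every $R$, hence $\Phi^i(X)$ is formally smooth too. The other direction is trivial.
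\end{proof}

\section{Relation with group cohomology and main results}

\subsection{Quotients of complete intersections}\label{S:quotients}

We use the following classical consequence of Bertini's theorem.

\begin{Thm}[{Serre \cite[\S20, Proposition 15]{Serre}}]\label{T:serre}
For every finite group $G$ and every $r\ge1$, there is a smooth complete intersection $Y$ of dimension $r$, in some projective space over $k$, on which $G$ acts freely.
\end{Thm}

The quotient $Y/G$ is a smooth projective variety. Like any complete intersection of positive dimension, $Y$ is connected and satisfies $H^b(Y,\cO_Y)=0$ for $0<b<r$.

\begin{Prop}\label{P:quotient}
Let $G$ and $Y$ be as in Theorem \ref{T:serre}. For $i<r$ there is an isomorphism
\[
\Phi^i(Y/G)(R)\simeq H^i(G,1+\m_R),
\]
natural in $R$, where $G$ acts trivially on $1+\m_R$.
\end{Prop}

\begin{proof}
By Lemma \ref{L:units}, the Hochschild--Serre spectral sequence of the \'etale cover $Y\to Y/G$ with coefficients in $U_R$ reads
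\[
E_2^{a,b}=H^a\bigl(G,\Phi^b(Y)(R)\bigr)\Longrightarrow\Phi^{a+b}(Y/G)(R).
\]
By the same lemma, $\Phi^0(Y)(R)=1+\m_R$ and the rows $0<b<r$ vanish. So the edge map from $E_2^{i,0}$ is an isomorphism for $i<r$.
\end{proof}

\subsection{Varieties with $\Phi^d\simeq\mu_p$}\label{S:examples}

Fix $d\ge1$, and put $q=p^d$ and $N=1+p+\dots+p^{d-1}$. Let $G=\F_q\rtimes T$ be the group \eqref{E:group}. Thus $T\subseteq\F_q^\times$ is cyclic of order $N$ and acts on the additive group $\F_q$ by multiplication.

\begin{Lem}\label{L:digits}
Let $(a_0,\dots,a_{d-1})$ be a nonzero tuple of nonnegative integers such that $N$ divides $\sum a_jp^j$. Then $\sum a_j\ge d$, with equality only for $(1,\dots,1)$.
\end{Lem}

\begin{proof}
Take such a tuple with $\sum a_j$ minimal. If some $a_j\ge p$, subtract $p$ from $a_j$ and add $1$ to $a_{j+1}$, reading indices modulo $d$. As $p^d\equiv1\pmod N$, this gives another such tuple with a smaller sum. So all $a_j\le p-1$, and therefore $\sum a_jp^j=cN$ with $1\le c\le p-1$. By uniqueness of expansions in base $p$, every $a_j$ equals $c$. Minimality forces $c=1$.
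\end{proof}

\begin{Lem}\label{L:group}
We have $H^i(G,k)=0$ for $0<i<d$, and $\dim_kH^d(G,k)=1$.
\end{Lem}

\begin{proof}
Since $N$ is prime to $p$, we have $H^*(G,k)=H^*(\F_q,k)^T$. The space $H^1(\F_q,k)=\Hom(\F_q,k)$ has as a basis the field embeddings $x_j\colon b\mapsto b^{p^j}$, for $0\le j<d$. The group $T$ acts on $x_j$ through $\chi^{p^j}$, where $\chi$ is a character of order $N$. The cohomology ring of the elementary abelian group $\F_q$ is
\[
H^*(\F_q,k)=
\begin{cases}
k[x_0,\dots,x_{d-1}]&\text{if }p=2,\\
\Lambda(x_0,\dots,x_{d-1})\otimes k[y_0,\dots,y_{d-1}]&\text{if }p>2.
\end{cases}
\]
Here $y_j$ is the image of $x_j$ under the $k$-linear extension of the Bockstein, so it has degree $2$ and the same character as $x_j$.

The monomials thus form a basis of eigenvectors for $T$. A monomial with $a_j$ factors of index $j$ has degree at least $\sum a_j$, and it is invariant exactly when $N$ divides $\sum a_jp^j$. By Lemma \ref{L:digits}, the only invariant monomial of degree between $1$ and $d$ is $x_0x_1\cdots x_{d-1}$.
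\end{proof}

\begin{Thm}\label{T:mup}
Let $Y$ be a smooth complete intersection of dimension $d+1$ with a free action of $G$, and let $Z=Y/G$. Then $\Phi^i(Z)=0$ for $0<i<d$, and $\Phi^d(Z)\simeq\mu_p$. Conditions (1)--(3) of Theorem \ref{T:main} hold for $Z$.
\end{Thm}

\begin{proof}
Write $H_i=H_i(G,\Z)$, a finite group for $i>0$. For a trivial $G$-module $M$ we have the universal coefficient sequence
\[
0\to\Ext(H_{i-1},M)\to H^i(G,M)\to\Hom(H_i,M)\to0.
\]
Taking $M=k$, Lemma \ref{L:group} shows that $H_i$ has order prime to $p$ for $0<i<d$. It then shows that the $p$-part of $H_d$ is cyclic and nonzero. As $\F_q$ is a Sylow $p$-subgroup of $G$, this $p$-part is a quotient of $H_d(\F_q,\Z)$, which is killed by $p$ by the K\"unneth formula. So it is $\Z/p$.

Now take $M=1+\m_R$, which is killed by a power of $p$. The $\Ext$ term vanishes for $0<i\le d$, and Proposition \ref{P:quotient} gives, naturally in $R$,
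\[
\Phi^i(Z)(R)\simeq\Hom(H_i,1+\m_R)\simeq
\begin{cases}
0&\text{if }0<i<d,\\
\mu_p(R)&\text{if }i=d.
\end{cases}
\]
The functors $\Phi^0(Z)=\widehat{\mathbb{G}}_m$ and $0$ are representable and formally smooth. The functor $\mu_p$ is representable, and it is not formally smooth because $1+t\in\mu_p(k[t]/t^p)$ does not lift to $\mu_p(k[t]/t^{p+1})$.
\end{proof}

\begin{Rem}
The dimension $d+1$ is the least possible. If $\dim X\le d$, then $H^{d+1}(X,\cO_X)=0$, so $\Phi^d(X)$ is formally smooth by \eqref{E:small}.
\end{Rem}

\subsection{Proof of Theorem \ref{T:etale} and an explicit example}\label{S:etale}

Let $X$ be a smooth proper $k$-variety. If $F$ is a $p$-linear endomorphism of a finite-dimensional $k$-vector space, then $F-1$ is surjective with finite kernel. The Artin--Schreier sequence therefore shows that $\Het{j}(X,\Z/p)$ is finite and that
\begin{equation}\label{E:AS}
\Het{j}(X,\Z/p)\to H^j(X,\cO_X)\quad\text{is injective for all }j.
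\end{equation}

\begin{proof}[Proof of Theorem \ref{T:etale}]
Let $n\ge1$, $R'=k[t]/t^{p^n+1}$ and $R=k[t]/t^{p^n}$. Since $(1+t)^{p^n}=1+t^{p^n}$, the assignment $c\mapsto(1+t)^c$ defines a morphism of exact sequences
\[
\begin{tikzcd}
0\arrow[r]&\Z/p\arrow[r,"p^n"]\arrow[d,hook]&\Z/p^{n+1}\arrow[r]\arrow[d]&\Z/p^n\arrow[r]\arrow[d]&0\\
0\arrow[r]&\cO_X\arrow[r]&U_{R'}\arrow[r]&U_R\arrow[r]&0,
\end{tikzcd}
\]
where the lower row is \eqref{E:small} for $I=(t^{p^n})$. If $\Phi^i(X)$ is formally smooth, the connecting map $\Het{i}(X,U_R)\to H^{i+1}(X,\cO_X)$ is zero. By \eqref{E:AS}, so is the connecting map $\Het{i}(X,\Z/p^n)\to\Het{i+1}(X,\Z/p)$. Hence all the maps $\Het{i}(X,\Z/p^{n+1})\to\Het{i}(X,\Z/p^n)$ are surjective, and so is the first arrow in the exact sequence
\[
\Het{i}(X,\Z_p)\to\Het{i}(X,\Z/p)\to\Het{i+1}(X,\Z_p)\xrightarrow{\ p\ }\Het{i+1}(X,\Z_p).
\]
Thus $p$ is injective on $\Het{i+1}(X,\Z_p)$.
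\end{proof}

For the rest of this subsection $p=2$. Let $E$ be the ordinary elliptic curve $y^2+xy=x^3+1$, with its point $a=(0,1)$ of order $2$. The involution $\sigma(u,v,w)=(u+a,w,v)$ of $E^3$ has no fixed point, so $Z=E^3/\langle\sigma\rangle$ is a smooth projective threefold.

\begin{Prop}\label{P:explicit}
The functor $\Phi^1(Z)$ is representable and formally smooth. The functor $\Phi^2(Z)$ is representable and not formally smooth.
\end{Prop}

\begin{proof}
Let $B=E/\langle a\rangle$. The first coordinate gives a map $f\colon Z\to B$, whose pullback along the \'etale cover $E\to B$ is the projection $E\times E^2\to E$. So $f_*\cO_Z=\cO_B$, and $H^0(B,R^1f_*\cO_Z)$ is the subspace of $H^1(E^2,\cO_{E^2})=k^2$ fixed by the exchange of factors, which is a line. The Leray spectral sequence gives $\dim H^1(Z,\cO_Z)\le2$. On the other hand, $(u,v,w)\mapsto(u\bmod a,\,v+w)$ maps $Z$ onto the abelian surface $B\times E$, so $\dim\Pic_{Z/k}\ge2$. Hence $\Pic_{Z/k}$ is smooth, and so is its formal completion $\Phi^1(Z)$. By Proposition \ref{P:rep}, $\Phi^2(Z)$ is representable.

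By Theorem \ref{T:etale}, it now suffices to show that $\Het{3}(Z,\Z_2)\simeq\Z/2$. Let $\Lambda=\Z/2^n$. As $E$ is ordinary, $\Het{j}(E,\Lambda)$ is free of rank one for $j=0,1$ and zero otherwise. The K\"unneth formula gives
\[
\Het{3}(E^3,\Lambda)=\Het{1}(E,\Lambda)^{\otimes3}\simeq\Lambda.
\]
Translations act trivially on $\Het{1}(E,\Lambda)$, and $\sigma$ exchanges two factors of odd degree, so $\sigma$ acts on this group by $-1$.

Let $\pi\colon E^3\to Z$ be the quotient map, and consider the exact sequence
\[
\pi_*\Lambda\xrightarrow{1-\sigma}\pi_*\Lambda\xrightarrow{\ \mathrm{tr}\ }\Lambda\to0.
\]
The kernels of both maps are local systems attached to finite $\Lambda[\langle\sigma\rangle]$-modules, hence iterated extensions of the constant sheaf $\Z/2$. By \eqref{E:AS} their $\Het{4}$ vanishes, so the sequence stays exact after applying $\Het{3}(Z,-)$. We obtain $\Het{3}(Z,\Lambda)\simeq\Lambda/2\Lambda=\Z/2$, compatibly with reduction as $n$ varies. Passing to the limit finishes the proof.
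\end{proof}

Theorem \ref{T:main} follows from Theorems \ref{T:serre} and \ref{T:mup} and Proposition \ref{P:explicit}.

\subsection{Proof of Theorems \ref{T:witt} and \ref{T:cris}}\label{S:witt}

Here $p$ is again arbitrary, and $X$ is a smooth proper $k$-variety. The groups $H^i(X,W_n\cO_X)$ have finite length over $W(k)$, and are the same for the Zariski and \'etale topologies. They fit, in the limit, into an exact sequence
\begin{equation}\label{E:V}
H^i(X,W\cO_X)\to H^i(X,\cO_X)\xrightarrow{\ \delta\ }H^{i+1}(X,W\cO_X)\xrightarrow{\ V\ }H^{i+1}(X,W\cO_X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:witt}]
By \eqref{E:V}, conditions (2) and (3) both say that $\delta=0$. The Artin--Hasse exponential gives an isomorphism of sheaves of groups
\[
U_{k[t]/t^{n+1}}\simeq\prod_{1\le e\le n,\ p\nmid e}W_{\ell(e)}\cO_X,\qquad\ell(e)=\#\{j\ge0:ep^j\le n\},
\]
see \cite[Chapter V, no.~16]{SerreGA}. Under it, the reduction to $U_{k[t]/t^2}\simeq\cO_X$ is, up to sign, the projection to the factor $e=1$ followed by the restriction $W_{\ell(1)}\cO_X\to\cO_X$. By Lemma \ref{L:curves}, condition (1) therefore holds if and only if $H^i(X,W_\ell\cO_X)\to H^i(X,\cO_X)$ is surjective for all $\ell$. The kernels of these maps have finite length, so they satisfy the Mittag-Leffler condition, and this is equivalent to (2).
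\end{proof}

For the last proof we need the following properties of the de Rham--Witt complex $W\Omega^\bullet_X$, a complex of Zariski sheaves \cite[I.2.18, I.3.5, II.1.4, II.2.1]{Illusie}. Its terms have no $p$-torsion, and its hypercohomology is $\Hcris{*}(X/W(k))$. Its term of degree zero is the sheaf $W\cO_X$, whose cohomology is $\varprojlim_nH^*(X,W_n\cO_X)$. Finally, $FV=p$ and $dF=pFd$.

\begin{proof}[Proof of Theorem \ref{T:cris}]
Since $FV=p$, the Frobenius of $W\cO_X$ induces a map $\overline F\colon\cO_X=W\cO_X/V\to W\cO_X/p$. We have a commutative diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r]&W\cO_X\arrow[r,"V"]\arrow[d,equal]&W\cO_X\arrow[r]\arrow[d,"F"]&\cO_X\arrow[r]\arrow[d,"\overline F"]&0\\
0\arrow[r]&W\cO_X\arrow[r,"p"]&W\cO_X\arrow[r]&W\cO_X/p\arrow[r]&0\\
0\arrow[r]&W\Omega_X^\bullet\arrow[r,"p"]\arrow[u]&W\Omega_X^\bullet\arrow[r]\arrow[u]&W\Omega_X^\bullet/p\arrow[r]\arrow[u]&0,
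\end{tikzcd}
\]
where the upward arrows are the projections to degree zero. Since $dF=pFd$, the map $\overline F$ lifts to a morphism of complexes $\cO_X[0]\to W\Omega_X^\bullet/p$. By naturality of connecting maps, $\delta$ factors as
\[
H^i(X,\cO_X)\to H^i(X,W\Omega_X^\bullet/p)\to\Hcris{i+1}(X/W(k))\to H^{i+1}(X,W\cO_X).
\]
The middle arrow is the connecting map of the bottom row, so its image is killed by $p$. If $\Hcris{i+1}(X/W(k))$ has no torsion, it follows that $\delta=0$, and Theorem \ref{T:witt} applies.
\end{proof}

The morphism $\cO_X[0]\to W\Omega_X^\bullet/p$ is a de Rham--Witt version of the Frobenius map $\cO_X[0]\to\Omega_X^\bullet$ that appears in \cite[Section 3.1]{Gr}.

\begin{Rem}
If all the crystalline cohomology of $X$ is torsion-free, as for an abelian variety, Theorem \ref{T:cris} and Proposition \ref{P:rep} show that every $\Phi^i(X)$ is representable and formally smooth.

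The criteria can also be stated for the fppf sheafification $\Phi^i_{\mathrm{fl}}(X)$, as in the body of \cite{Gr}. By \cite[Proposition 10.11]{BO}, this formal group is formally smooth if and only if $\Phi^{i+1}(X)$ is representable. By Proposition \ref{P:rep}, that happens if and only if $\Phi^i(X)$ is formally smooth. So Theorems \ref{T:cris}--\ref{T:witt} hold verbatim for $\Phi^i_{\mathrm{fl}}(X)$.
\end{Rem}

\end{document}
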